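\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\br}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\aleq}{\lesssim}
\newcommand{\lap}{\Delta}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\covD}{{\bf D}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}

\begin{document}

\title[Decay and scattering for Chern-Simons-Schr\"odinger]{A short proof of decay and scattering for the \\ Chern-Simons-Schr\"odinger equations}
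\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Oh and Pusateri that small localized solutions of the Chern-Simons-Schr\"odinger system in the Coulomb gauge are global, decay like $\abs{t}^{-1}$ and scatter. The lens transform preserves the nonlinearity and replaces the time axis by a bounded interval. The transformed equation is solved on that interval by an $L^{2}$ estimate for differences. No dispersive estimate, commutator estimate or earlier well-posedness theorem is used. Scattering is obtained in the space of the data, and in particular in $H^{2}$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the large time behavior of small solutions of the \emph{Chern-Simons-Schr\"odinger} system on $\bbR^{1+2}$,
\begin{equation} \label{eq:CSS} \tag{CSS}
\left\{
\begin{aligned}
	\covD_{t} \phi &= i \covD_{\ell} \covD_{\ell} \phi + i g \abs{\phi}^{2} \phi, \\
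	F_{12} &= - \tfrac{1}{2} \abs{\phi}^{2}, \qquad F_{01} = - j_{2}, \qquad F_{02} = j_{1}.
\end{aligned}
\right.
\end{equation}
The unknowns are a complex field $\phi$ and real potentials $A_{0}, A_{1}, A_{2}$. We write $\covD_{\mu} = \rd_{\mu} + i A_{\mu}$, $F_{\mu \nu} = \rd_{\mu} A_{\nu} - \rd_{\nu} A_{\mu}$ and $j_{\ell} = \Im (\br{\phi} \, \covD_{\ell} \phi)$, and $g$ is a constant.

The model is due to Jackiw-Pi \cite{JP90}. Its local theory was developed by Berg\'e-de~Bouard-Saut \cite{BDS}, Huh \cite{Huh13}, Liu-Smith-Tataru \cite{LST} and Lim \cite{Lim}. Liu-Smith \cite{LS} proved scattering for equivariant solutions below a threshold charge. Without symmetry, Oh-Pusateri \cite{OP} showed that small localized data give global solutions which decay at the linear rate and scatter to free waves in the Coulomb gauge. Scattering for large localized finite energy data in the defocusing case was announced in \cite{Lim} and is treated in Lim's thesis \cite{LimT}.

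The obstacle is the slow decay of $A = (A_{1}, A_{2})$, which has an $\abs{x}^{-1}$ tail. Along a free wave, the term $A \cdot \nabla \phi$ in the equation typically has $L^{2}$ norm of size $\abs{t}^{-1}$, which is not integrable. The proof in \cite{OP} overcomes this by a bootstrap in three stages, on top of the local theory of \cite{BDS}. These are weighted estimates for covariant vector fields, the transfer of those estimates to the Coulomb gauge, and a Fourier analysis of a cubic null form and of the remaining terms.

We replace all of this, including the local theory, by two observations.

\begin{list}{}{\leftmargin=2em}
\item[1)] In the Coulomb gauge, the nonlinearity \emph{commutes with multiplication by $e^{i a \abs{x}^{2}}$}. Hence the lens transform turns the global problem into an \emph{autonomous} equation, with the same nonlinearity, on a bounded time interval.

\item[2)] For this equation, an \emph{$L^{2}$ estimate for differences}, applied to a solution and its own time translate, controls two derivatives and two weights at once. The nonlinearity is never differentiated.
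\end{list}

Both tools are classical. The lens transform is a form of the pseudoconformal symmetry and goes back to Niederer \cite{Ni}. For the nonlinear Schr\"odinger equation, the reduction of scattering to a local problem by such transforms is found in Cazenave-Weissler \cite{CW}, Carles \cite{Ca} and Tao \cite{Tao}. The pseudoconformal symmetry of \eqref{eq:CSS}, and the passage to a harmonic potential, are due to Jackiw-Pi \cite{JP90, JP91}; see \cite{Huh09, KK} for applications to blow-up. The closest earlier use of the symmetry known to us is in \cite{LimT}, at the energy level: there the pseudoconformal energy is combined with the null structure of \cite{OP}, and the symmetry also yields wave operators. Gaining regularity from time translates is a standard device of nonlinear semigroup theory \cite{Ka67}, and trading $\lap$ for $\rd_{t}$ is Kato's approach to $H^{2}$ solutions \cite{Ka87}. The latter is used in the local theory of \eqref{eq:CSS} in \cite{GL}, and estimates for differences of solutions appear in \cite{Huh13, Lim}. The contribution here is to combine these tools into a short and complete proof of the theorem of \cite{OP}.

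\subsection{Statement of the main theorem}
Under the Coulomb condition $\rd_{\ell} A_{\ell} = 0$, the potentials satisfy
\begin{equation*}
	\lap A_{1} = \tfrac{1}{2} \rd_{2} \abs{\phi}^{2}, \qquad
	\lap A_{2} = - \tfrac{1}{2} \rd_{1} \abs{\phi}^{2}, \qquad
	\lap A_{0} = \rd_{1} j_{2} - \rd_{2} j_{1}.
\end{equation*}
As in \cite{OP}, we take the solutions which decay at infinity. In terms of the Biot-Savart kernel $K(x) = (x_{2}, -x_{1}) / (4 \pi \abs{x}^{2})$, they are given by
\begin{equation} \label{eq:pot}
	A[\phi] = K * \abs{\phi}^{2}, \qquad
	A_{0}[\phi] = - 2 K_{\ell} * j_{\ell}[\phi], \qquad
	j[\phi] = \Im (\br{\phi} \, \nabla \phi) + A[\phi] \abs{\phi}^{2}.
\end{equation}
The system in the Coulomb gauge is then the single equation
\begin{equation} \label{eq:CSS-C} \tag{CSS-Coulomb}
	\rd_{t} \phi - i \lap \phi = \calN(\phi),
\end{equation}
where
\begin{equation} \label{eq:N}
	\calN(\phi) := - 2 A[\phi] \cdot \nabla \phi - i \big( A_{0}[\phi] + \abs{A[\phi]}^{2} \big) \phi + i g \abs{\phi}^{2} \phi.
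\end{equation}
A Coulomb initial data set is a pair $(A[\phi_{0}], \phi_{0})$. We also introduce the harmonic oscillator and its domain:
\begin{equation*}
	\calH := - \lap + \abs{x}^{2}, \qquad
	\Sigma := \{ u \in L^{2} : \calH u \in L^{2} \}, \qquad
	\nrm{u}_{\Sigma} := \nrm{\calH u}_{L^{2}}.
\end{equation*}
By \eqref{eq:Sigma} below, $\Sigma$ consists of the functions $u \in H^{2}$ with $\abs{x}^{2} u \in L^{2}$.

\begin{theorem}[Main Theorem] \label{thm:main}
Let $g \in \bbC$, and let $\veps_{1} > 0$ be sufficiently small depending on $g$. Suppose that, with $\covD = \nabla + i A[\phi_{0}]$,
\begin{equation} \label{eq:data}
	\sum_{m=0}^{2} \nrm{\covD^{(m)} \phi_{0}}_{L^{2}}
	+ \nrm{\abs{x} \phi_{0}}_{L^{2}} + \nrm{\abs{x} \covD \phi_{0}}_{L^{2}} + \nrm{\abs{x}^{2} \phi_{0}}_{L^{2}}
	\leq \veps_{1}.
\end{equation}
Then \eqref{eq:CSS-C} has exactly one solution $\phi \in C(\bbR; H^{2})$ with $\phi(0) = \phi_{0}$. For all $t$ it obeys
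\begin{equation} \label{eq:decay}
	\nrm{\phi(t)}_{L^{\infty}} \aleq \veps_{1} (1+\abs{t})^{-1}, \qquad
	\nrm{e^{-it\lap} \phi(t)}_{\Sigma} \aleq \veps_{1}.
\end{equation}
Furthermore, there are $f_{\pm \infty} \in \Sigma$ such that
\begin{equation} \label{eq:scatt}
	e^{-it\lap} \phi(t) \longrightarrow f_{\pm \infty} \quad \hbox{as } t \to \pm \infty
\end{equation}
in $\Sigma$, and hence in $H^{s}$ for every $0 \leq s \leq 2$.
\end{theorem}

This contains the main theorem of \cite{OP}, which has the same hypothesis and gives \eqref{eq:scatt} in $H^{s}$ for $s < 2$. The second bound in \eqref{eq:decay} also shows that the logarithmic growth allowed by the weighted estimates of \cite{OP} does not occur.

\subsection{Notations and conventions} \label{subsec:notations}
The standard facts listed here are the only inequalities and spectral results that we quote.

\begin{list}{\labelitemi}{\leftmargin=1.5em}
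\item Repeated indices are summed over $1, 2$, and $\covD^{(m)}$ is the $m$-fold covariant gradient. We write $\nrm{\cdot}_{p}$ for the norm of $L^{p}(\bbR^{2})$, and $\brk{u, v} = \int u \br{v} \, \ud x$. Implicit constants depend only on $g$.

\item We use the Sobolev embeddings $H^{1/2} \subset L^{4}$ and $W^{1,4} \subset L^{\infty}$. Together with interpolation, they give
\begin{equation} \label{eq:Sob}
	\nrm{f}_{2} + \nrm{f}_{4} + \nrm{f}_{\infty} + \nrm{\nabla f}_{4}
	\aleq \nrm{f}_{H^{3/2}} \leq \nrm{f}_{2}^{1/4} \nrm{f}_{H^{2}}^{3/4}.
\end{equation}
We also use the diamagnetic inequality $\abs{\nabla \abs{\psi}} \leq \abs{\covD \psi}$, which comes from $\abs{\psi} \nabla \abs{\psi} = \Re(\br{\psi} \, \covD \psi)$.

\item The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} gives
\begin{equation} \label{eq:HLS}
	\nrm{K * f}_{4} \leq \big\Vert \abs{K} * \abs{f} \big\Vert_{4} \aleq \nrm{f}_{4/3}.
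\end{equation}

\item The Hermite functions are an orthonormal basis of $L^{2}$ made of eigenfunctions of $\calH$. The eigenvalues are $2, 4, 6, \ldots$, each of finite multiplicity. Thus $\nrm{u}_{\Sigma} \geq 2 \nrm{u}_{2}$, Schwartz functions are dense in $\Sigma$, and the embedding $\Sigma \subset L^{2}$ is compact. The group $e^{-i \tau \calH}$ is unitary and strongly continuous on both $L^{2}$ and $\Sigma$. Integration by parts and density give
\begin{equation} \label{eq:Sigma}
	\nrm{\lap u}_{2}^{2} + 2 \nrm{\abs{x} \nabla u}_{2}^{2} + \nrm{\abs{x}^{2} u}_{2}^{2}
	= \nrm{u}_{\Sigma}^{2} + 4 \nrm{u}_{2}^{2} \qquad (u \in \Sigma).
\end{equation}
In particular $\nrm{u}_{H^{2}} \aleq \nrm{u}_{\Sigma}$.
\end{list}

\section{Main ideas} \label{sec:ideas}

\subsubsection*{Cancellation of the long range terms}
At large times a dispersed wave carries a quadratic phase $e^{i a \abs{x}^{2}}$. Only two terms of $\calN$ are sensitive to this phase, namely $-2 A \cdot \nabla \phi$ and $-i A_{0} \phi$. That these two must be treated together is the insight behind the null structure of \cite{OP}. In physical space, the phase changes their sum by a multiple of
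\begin{equation*}
	\phi(x) \int_{\bbR^{2}} K(x-y) \cdot (x-y) \, \abs{\phi(y)}^{2} \, \ud y,
\end{equation*}
and this is zero because $K(z)$ is perpendicular to $z$.

\subsubsection*{Compactification of time}
Since the cancellation is exact, we may factor out the phase and the spreading of the wave. Put
\begin{equation} \label{eq:lens}
	\lambda(t) := \sqrt{1+4t^{2}}, \qquad
	\tau(t) := \tfrac{1}{2} \arctan (2t), \qquad
	(L_{t} f)(x) := \lambda^{-1} e^{i t \abs{x}^{2} / \lambda^{2}} f(x / \lambda).
\end{equation}
The substitution $\phi(t) = L_{t} u(\tau(t))$ leads to
\begin{equation} \label{eq:osc}
	\rd_{\tau} u + i \calH u = \calN(u),
\end{equation}
and $t = \pm \infty$ becomes $\tau = \pm \pi/4$. Decay of $\phi$ now means boundedness of $u$, and scattering means continuity of $u$ at $\tau = \pm \pi / 4$.

\subsubsection*{Regularity from time translation}
The only part of $\calN(u) - \calN(v)$ which loses a derivative is a transport term with a divergence-free coefficient, and it drops out of the $L^{2}$ identity for $u - v$. As \eqref{eq:osc} is autonomous, we may take $v = u(\cdot + h)$ and let $h \to 0$. This bounds $\nrm{\rd_{\tau} u}_{2}$, which for small solutions is comparable to $\nrm{u}_{\Sigma}$ by the equation.

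\subsection*{Structure of the paper}
Section \ref{sec:red} derives Theorem \ref{thm:main} from three propositions. They are proved in Sections \ref{sec:lens}, \ref{sec:diff} and \ref{sec:exist}.

\section{Reduction of the main theorem} \label{sec:red}
By a \emph{$\Sigma$ solution} of \eqref{eq:osc} on an interval $I$ we mean a solution in $C(I; \Sigma) \cap C^{1}(I; L^{2})$. The first proposition justifies the change of variables \eqref{eq:lens}.

\begin{proposition}[Lens transform] \label{prop:lens}
If $u$ is a $\Sigma$ solution of \eqref{eq:osc} on $(-\pi/4, \pi/4)$, then $\phi(t) = L_{t} u(\tau(t))$ belongs to $C(\bbR; \Sigma)$ and solves \eqref{eq:CSS-C}. Moreover,
\begin{equation} \label{eq:profile}
	e^{-it\lap} \phi(t) = e^{i \tau \calH} u(\tau), \qquad \tau = \tau(t).
\end{equation}
\end{proposition}

The second contains all that we need to know about the size of $\calN$. Note that $\calN(0) = 0$.

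\begin{proposition}[Difference estimates] \label{prop:diff}
If $\nrm{u}_{H^{2}}, \nrm{v}_{H^{2}} \leq R$, then
\begin{align}
	\nrm{\calN(u) - \calN(v)}_{2} & \aleq (R^{2} + R^{4}) \nrm{u - v}_{H^{3/2}}, \label{eq:lip} \\
	\abs{\Re \brk{\calN(u) - \calN(v), u - v}} & \aleq (R^{2} + R^{4}) \nrm{u - v}_{2}^{2}. \label{eq:mono}
\end{align}
\end{proposition}

The third solves \eqref{eq:osc} on an interval containing $[-\pi/4, \pi/4]$.

\begin{proposition}[Existence on a bounded interval] \label{prop:exist}
There is $\delta > 0$ such that, whenever $\nrm{u_{0}}_{\Sigma} \leq \delta$, equation \eqref{eq:osc} has a $\Sigma$ solution on $(-1, 1)$ with $u(0) = u_{0}$ and $\nrm{u(\tau)}_{\Sigma} \leq 3 \nrm{u_{0}}_{\Sigma}$ for all $\abs{\tau} < 1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that the data are small in $\Sigma$. Let $A = A[\phi_{0}]$ and $\veps_{1} \leq 1$. By the diamagnetic inequality and \eqref{eq:data}, the functions $\abs{\phi_{0}}$ and $\abs{\covD_{\ell} \phi_{0}}$ are $O(\veps_{1})$ in $H^{1}$, hence in $L^{4}$. The same inequality then shows that $\abs{\phi_{0}}$ is $O(\veps_{1})$ in $W^{1,4}$, hence in $L^{\infty}$. By \eqref{eq:HLS}, $\nrm{A}_{4} \aleq \nrm{\phi_{0}}_{2} \nrm{\phi_{0}}_{4} \aleq \veps_{1}^{2}$. Since $\rd_{\ell} A_{\ell} = 0$,
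\begin{equation*}
	\calH \phi_{0} = - \covD_{\ell} \covD_{\ell} \phi_{0} + 2 i A \cdot \covD \phi_{0} + \abs{A}^{2} \phi_{0} + \abs{x}^{2} \phi_{0},
\end{equation*}
and H\"older's inequality gives $\nrm{\phi_{0}}_{\Sigma} \aleq \veps_{1}$.

For $\veps_{1}$ small, let $u$ be the solution given by Proposition \ref{prop:exist} with $u_{0} = \phi_{0}$. By Proposition \ref{prop:lens}, $\phi(t) = L_{t} u(\tau(t))$ is a global solution in $C(\bbR; H^{2})$ with $\phi(0) = \phi_{0}$. It satisfies
\begin{equation*}
	\nrm{\phi(t)}_{\infty} = \frac{\nrm{u(\tau(t))}_{\infty}}{\sqrt{1+4t^{2}}} \aleq \frac{\veps_{1}}{1+\abs{t}}.
\end{equation*}
The map $\tau \mapsto e^{i \tau \calH} u(\tau)$ is continuous from $(-1,1)$ to $\Sigma$, with norm $O(\veps_{1})$. So \eqref{eq:profile} gives the second bound in \eqref{eq:decay}, and also \eqref{eq:scatt} with
\begin{equation*}
	f_{\pm \infty} = e^{\pm i \pi \calH / 4} u(\pm \pi / 4).
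\end{equation*}

Finally, let $\phi, \psi \in C(\bbR; H^{2})$ be any two solutions with the same data. By \eqref{eq:lip} and the equation, both belong to $C^{1}(\bbR; L^{2})$. On each bounded interval, \eqref{eq:mono} yields
\begin{equation*}
	\Big\vert \frac{\ud}{\ud t} \nrm{\phi - \psi}_{2}^{2} \Big\vert
	= 2 \abs{\Re \brk{\calN(\phi) - \calN(\psi), \phi - \psi}} \leq C \nrm{\phi - \psi}_{2}^{2}
\end{equation*}
for some finite $C$. Hence $\phi = \psi$ by Gronwall's inequality.
\end{proof}

\section{The lens transform} \label{sec:lens}
Here we prove Proposition \ref{prop:lens}. The long range terms are dealt with by the following identity.

\begin{lemma} \label{lem:inv}
Let $a \in \bbR$, $\lambda > 0$ and $(Lu)(x) = \lambda^{-1} e^{i a \abs{x}^{2}} u(x / \lambda)$. Then $\calN(Lu) = \lambda^{-2} L \calN(u)$ for every $u \in \Sigma$.
\end{lemma}
\begin{proof}
It suffices to treat the dilation and the phase separately. Let $a = 0$. Since $K$ is homogeneous of degree $-1$, \eqref{eq:pot} gives $A[Lu] = \lambda^{-1} A[u](\cdot / \lambda)$ and $A_{0}[Lu] = \lambda^{-2} A_{0}[u](\cdot / \lambda)$. The claim follows from \eqref{eq:N}.

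Now let $\lambda = 1$. Then $A[Lu] = A[u]$ and $j[Lu] = j[u] + 2 a x \abs{u}^{2}$, where $x \abs{u}^{2} \in L^{4/3}$. Since $K(x-y) \cdot y = K(x-y) \cdot x$, we have
\begin{equation*}
	A_{0}[Lu](x) - A_{0}[u](x) = - 4 a \int K(x-y) \cdot y \, \abs{u(y)}^{2} \, \ud y = - 4 a \, x \cdot A[u](x).
\end{equation*}
Also $\nabla (Lu) = L (\nabla u + 2 i a x u)$. Therefore
\begin{equation*}
	L^{-1} \calN(Lu) - \calN(u) = - 2 A[u] \cdot (2 i a x u) - i \big( {-4} a \, x \cdot A[u] \big) u = 0. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lens}]
Let $\lambda, \tau$ be as in \eqref{eq:lens}, and put $a = t / \lambda^{2}$. Then
\begin{equation*}
	\lambda' / \lambda = 4a, \qquad a' + 4 a^{2} = \lambda^{-4}, \qquad \tau' = \lambda^{-2}.
\end{equation*}
For a Schwartz function $f = f(y)$, the chain rule gives
\begin{align*}
	\rd_{t} L_{t} f &= L_{t} \big[ i a' \lambda^{2} \abs{y}^{2} f - 4 a (f + y \cdot \nabla f) \big], \\
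	i \lap L_{t} f &= L_{t} \big[ i \lambda^{-2} \lap f - 4 i a^{2} \lambda^{2} \abs{y}^{2} f - 4 a (f + y \cdot \nabla f) \big].
\end{align*}
Subtracting, we find
\begin{equation} \label{eq:dL}
	\rd_{t} L_{t} f = i \lap L_{t} f + i \lambda^{-2} L_{t} \calH f.
\end{equation}
The operators $L_{t}$ are unitary on $L^{2}$. By \eqref{eq:Sigma} they are bounded on $\Sigma$, locally uniformly in $t$. By density, they are strongly continuous on both spaces, and \eqref{eq:dL} extends, through its time-integrated form, to every $f \in \Sigma$.

Consequently, for any $u$ which is continuous in $\Sigma$ and $C^{1}$ in $L^{2}$, the function $\phi(t) = L_{t} u(\tau(t))$ has the same regularity and satisfies
\begin{equation} \label{eq:conj}
	\rd_{t} \phi - i \lap \phi = \lambda^{-2} L_{t} (\rd_{\tau} u + i \calH u).
\end{equation}
If $u$ solves \eqref{eq:osc}, the right-hand side is $\lambda^{-2} L_{t} \calN(u) = \calN(\phi)$, by Lemma \ref{lem:inv}. Applying \eqref{eq:conj} instead to $e^{-i \tau \calH} f$, with $f \in \Sigma$ fixed, we get $L_{t} e^{-i \tau(t) \calH} f = e^{it\lap} f$. Thus $e^{-it\lap} L_{t} = e^{i \tau(t) \calH}$ on $\Sigma$, which is \eqref{eq:profile}.
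\end{proof}

\section{Difference estimates} \label{sec:diff}
The kernel $K = (4\pi)^{-1} (\rd_{2}, -\rd_{1}) \log \abs{x}$ is divergence-free as a distribution. Hence
\begin{equation} \label{eq:div}
	K_{\ell} * \rd_{\ell} f = 0 \qquad \hbox{for } f \in W^{1, 4/3},
\end{equation}
first for test functions, and then by density and \eqref{eq:HLS}. We use this twice.

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Denote the potentials of $u$ by $A_{0}, A$ and those of $v$ by $B_{0}, B$. Set
\begin{equation*}
	w = u - v, \qquad \rho = \abs{u}^{2} - \abs{v}^{2}, \qquad M = R^{2} + R^{4}.
\end{equation*}
All bounds below follow from H\"older's inequality, \eqref{eq:Sob} and \eqref{eq:HLS}.

We begin with the potentials. Since $\abs{\rho} \leq (\abs{u} + \abs{v}) \abs{w}$, we have $\nrm{\rho}_{4/3} + \nrm{\rho}_{2} \aleq R \nrm{w}_{2}$. Thus
\begin{equation} \label{eq:A}
	\nrm{A - B}_{4} \aleq R \nrm{w}_{2}, \qquad \nrm{A}_{4} + \nrm{B}_{4} \aleq R^{2},
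\end{equation}
where the second bound is the first with one of the two functions equal to zero. Next,
\begin{equation*}
	j[u] - j[v] = \nabla \Im (\br{v} w) + \Im \big( \br{w} \, \nabla (u + v) \big) + (A - B) \abs{u}^{2} + B \rho.
\end{equation*}
By \eqref{eq:div}, the first term does not contribute to $A_{0} - B_{0}$. Therefore
\begin{equation} \label{eq:A0}
\begin{aligned}
	\nrm{A_{0} - B_{0}}_{4}
	& \aleq \nrm{w}_{2} \nrm{\nabla (u+v)}_{4} + \nrm{A - B}_{4} \nrm{u}_{4}^{2} + \nrm{B}_{4} \nrm{\rho}_{2} \\
	& \aleq (R + R^{3}) \nrm{w}_{2}.
\end{aligned}
\end{equation}
The case $u = 0$ gives $\nrm{B_{0}}_{4} \aleq M$.

Now write $\calN(u) - \calN(v) = S + E$, where
\begin{align*}
	S &= - 2 B \cdot \nabla w - i (B_{0} + \abs{B}^{2}) w, \\
	E &= - (A - B) \cdot \big( 2 \nabla u + i (A + B) u \big) - i (A_{0} - B_{0}) u + i g (\abs{u}^{2} w + \rho v).
\end{align*}
From \eqref{eq:A} and \eqref{eq:A0} we obtain
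\begin{align*}
	\nrm{S}_{2} & \aleq \nrm{B}_{4} \nrm{\nabla w}_{4} + \nrm{B_{0}}_{4} \nrm{w}_{4} + \nrm{B}_{4}^{2} \nrm{w}_{\infty}
		\aleq M \nrm{w}_{H^{3/2}}, \\
	\nrm{E}_{2} & \aleq \nrm{A - B}_{4} \big( \nrm{\nabla u}_{4} + \nrm{A + B}_{4} \nrm{u}_{\infty} \big)
		+ \nrm{A_{0} - B_{0}}_{4} \nrm{u}_{4} + R^{2} \nrm{w}_{2}
		\aleq M \nrm{w}_{2}.
\end{align*}
This proves \eqref{eq:lip}. Since $B_{0}$ and $B$ are real and $K$ is odd, \eqref{eq:div} also gives
\begin{equation*}
	\Re \brk{S, w} = - \int B \cdot \nabla \abs{w}^{2} \, \ud x = \int \abs{v}^{2} \, \big( K_{\ell} * \rd_{\ell} \abs{w}^{2} \big) \, \ud x = 0.
\end{equation*}
So \eqref{eq:mono} follows from the bound on $E$.
\end{proof}

\section{Existence on a bounded interval} \label{sec:exist}
It remains to prove Proposition \ref{prop:exist}. By Proposition \ref{prop:diff}, we can fix $\delta > 0$ so that
\begin{equation} \label{eq:small}
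	\nrm{\calN(u)}_{2} \leq \tfrac{1}{3} \nrm{u}_{\Sigma}, \qquad
	\abs{\Re \brk{\calN(u) - \calN(v), u - v}} \leq \tfrac{1}{3} \nrm{u - v}_{2}^{2}
\end{equation}
whenever $\nrm{u}_{\Sigma}, \nrm{v}_{\Sigma} \leq 4 \delta$. Let $P_{n}$ be the orthogonal projection onto the span of the Hermite functions with eigenvalue at most $2n$. A dot denotes $\rd_{\tau}$.

\subsection{The time translation estimate}
The next lemma will give both the a priori bound and the continuity in time.

\begin{lemma} \label{lem:time}
Let $P$ be the identity or one of the $P_{n}$, and let $I$ be an open interval. Suppose that $u : I \to L^{2}$ is differentiable at every point, and that
\begin{equation*}
	u = Pu, \qquad \nrm{u}_{\Sigma} \leq 4 \delta, \qquad \dot{u} + i \calH u = P \calN(u) \qquad \hbox{on } I.
\end{equation*}
Then $\nrm{\dot{u}(\tau)}_{2} \leq e^{\abs{\tau - \sigma}/3} \nrm{\dot{u}(\sigma)}_{2}$ for all $\sigma, \tau \in I$.
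\end{lemma}
\begin{proof}
For small $h > 0$, the function $w = u(\cdot + h) - u$ is defined between $\sigma$ and $\tau$. Since $\calH$ is symmetric and $Pw = w$, \eqref{eq:small} gives
\begin{equation*}
	\Big\vert \frac{\ud}{\ud \tau} \nrm{w}_{2}^{2} \Big\vert
	= 2 \abs{\Re \brk{\calN(u(\cdot + h)) - \calN(u), w}} \leq \tfrac{2}{3} \nrm{w}_{2}^{2}.
\end{equation*}
Hence $\nrm{w(\tau)}_{2} \leq e^{\abs{\tau - \sigma}/3} \nrm{w(\sigma)}_{2}$. Divide by $h$ and let $h \to 0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}
We use a Galerkin approximation.

\subsubsection*{Step 1: Uniform bounds}
Consider the ordinary differential equation
\begin{equation*}
	\dot{u}_{n} + i \calH u_{n} = P_{n} \calN(u_{n}), \qquad u_{n}(0) = P_{n} u_{0},
\end{equation*}
in the finite dimensional range of $P_{n}$. Its vector field is locally Lipschitz by \eqref{eq:lip}. Let $I$ be the largest open subinterval of $(-1,1)$ containing $0$ on which $u_{n}$ exists and $\nrm{u_{n}}_{\Sigma} < 4 \delta$. On $I$, the equation and \eqref{eq:small} give
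\begin{equation*}
	\tfrac{2}{3} \nrm{u_{n}}_{\Sigma} \leq \nrm{\dot{u}_{n}}_{2} \leq \tfrac{4}{3} \nrm{u_{n}}_{\Sigma}.
\end{equation*}
Lemma \ref{lem:time} with $\sigma = 0$ then yields
\begin{equation} \label{eq:unif}
	\nrm{u_{n}(\tau)}_{\Sigma} \leq 2 e^{1/3} \nrm{u_{0}}_{\Sigma} \leq 3 \nrm{u_{0}}_{\Sigma} \leq 3 \delta, \qquad
	\nrm{\dot{u}_{n}(\tau)}_{2} \leq 4 \delta.
\end{equation}
So $u_{n}$ can neither blow up nor reach the norm $4 \delta$ at an endpoint of $I$, and $I = (-1,1)$.

\subsubsection*{Step 2: Passage to the limit}
The embedding $\Sigma \subset L^{2}$ is compact. By \eqref{eq:unif} and the Arzel\`a-Ascoli theorem, a subsequence of $u_{n}$ converges in $L^{2}$, uniformly in $\tau$, to a function $u$. By weak lower semicontinuity, $\nrm{u(\tau)}_{\Sigma} \leq 3 \nrm{u_{0}}_{\Sigma}$ for every $\tau$. By \eqref{eq:Sob}, the convergence is also uniform in $H^{3/2}$. Then \eqref{eq:lip} shows that $\calN(u_{n}) \to \calN(u)$ uniformly in $L^{2}$, and in particular $\calN(u)$ is continuous in $L^{2}$. Dominated convergence in Duhamel's formula for $u_{n}$ gives $u(0) = u_{0}$ and
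\begin{equation*}
	u(\tau + h) = e^{-i h \calH} u(\tau) + \int_{\tau}^{\tau + h} e^{-i (\tau + h - \sigma) \calH} \calN(u(\sigma)) \, \ud \sigma.
\end{equation*}
Since $u(\tau) \in \Sigma$, the right-hand side is differentiable in $L^{2}$ at $h = 0$. Thus $u$ is differentiable at every $\tau \in (-1,1)$ and satisfies \eqref{eq:osc}.

\subsubsection*{Step 3: Continuity in $\Sigma$}
As $u$ is continuous in $L^{2}$ and bounded in $\Sigma$, the function $\calH u$ is weakly continuous in $L^{2}$. By the equation, so is $\dot{u}$. Lemma \ref{lem:time}, with $P$ the identity and with $\sigma, \tau$ in both orders, shows that $\nrm{\dot{u}}_{2}$ is continuous. Hence $\dot{u}$ is strongly continuous in $L^{2}$, and so is $\calH u = i (\dot{u} - \calN(u))$. Therefore $u$ is a $\Sigma$ solution. This proves Proposition \ref{prop:exist}, and with it Theorem \ref{thm:main}. \qed

\end{document}
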